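\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\k{{\bf k}}
\def\x{{\bf x}}
\def\GN{G_{\rm N}}

\title{Lower Bound on the Maximum Speed of Gravity\\ from a Cherenkov Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the maximum velocity $c_g$ of gravity is below the maximum velocity $c$ of
matter, cosmic rays emit gravitational Cherenkov radiation. Existing general
limits rest on graviton emission, whose rate is of second order in $c-c_g$. We
show that in every stable, generally covariant two-derivative theory whose
preferred frame is set by constant vacuum fields, the total rate has a lower
bound of \emph{first} order, whatever the field content and couplings. Provided
no mode is slower than $10^{-2}c$, the most energetic cosmic ray then gives
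$c-c_g<4\times10^{-20}c$ for a galactic source and $c-c_g<2\times10^{-20}c$ for
an extragalactic one, for any primary from a proton to iron. The best graviton
limit from the same event and a galactic distance is $5\times10^{-16}c$, and
assumes a proton. Our bounds also apply to the speed of tensor waves, unless a
scalar mode outruns them.
\end{abstract}

\section{Introduction and Motivation}

Gravitational wave astronomy has turned the speed of gravity into a measured
quantity. The arrival of GW170817 together with a gamma ray burst shows that
tensor waves near 100\,Hz have a speed $c_T$ with
$-3\times10^{-15}<c_T/c-1<7\times10^{-16}$ \cite{GW}. On the subluminal side
cosmic rays do as well or better, since a particle that outruns gravity
radiates. Caves used this effect to constrain Rosen's bimetric theory
\cite{Caves}. Moore and Nelson \cite{MN} computed the emission of ordinary
helicity two gravitons, and obtained $c-c_T<2\times10^{-15}c$ from a
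$3\times10^{11}$\,GeV proton travelling 10\,kpc. Elliott, Moore and Stoica
\cite{EMS} included the parton distributions and the breakup of the proton, and
reached $5\times10^{-16}c$.%
\footnote{Smaller numbers have been obtained with stronger assumptions about
the primary. A pointlike proton travelling 10\,Mpc gives a limit of order
$10^{-17}c$ \cite{Artola}. The limit $2\times10^{-19}c$ of ref.~\cite{MN}
requires cosmological neutrinos of $3\times10^{11}$\,GeV, which have not been
observed.}
Air shower data now favor nuclei at the highest energies \cite{Auger}. Allowing
for iron, Kosteleck\'y and Tasson \cite{KT} give an isotropic limit which
corresponds to $4\times10^{-15}c$ for a distance of 10\,Mpc.

These limits lie far above the threshold for emission, which even for iron is
about $10^{-20}c$. The reason is that the graviton rate is proportional to
$(c-c_T)^2$. A theory with a dynamical preferred frame also has modes of
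helicity $0$ and $\pm1$. Their couplings to matter depend on the model, however,
and with enough fields and parameters one might expect to be able to tune them
away.

Here we show that they cannot be tuned away. Let $c_g$ be the largest speed among
the gravitational modes of helicity $0$ and $\pm2$. (Modes of helicity $\pm1$
may be faster; a lower bound on $c_g$ is in any case a lower bound on the
maximum speed of gravity.) In the class of theories specified in
Section~\ref{sec:static}, an ultrarelativistic particle faster than $c_g$
radiates with an effective Newton constant of at least $4\GN(1-c_g^2/c^2)$.
Gravitons alone give $\GN(1-c_T^2/c^2)^2$. The gain is large enough to push the
cosmic ray bound down to the kinematic threshold.%
\footnote{The closest earlier work is ref.~\cite{EMS}. It computes the rate for
each mode of Einstein-aether theory \cite{JM}, points out that the lower
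helicities are less suppressed, and bounds combinations of that theory's four
couplings. For that one theory a first order inequality can be extracted from
its formulas, and we use them as a check. What is new here is the sum rule, and
the proof that no additional fields or couplings can remove the first order
term.}

We first use electrodynamics to explain how Cherenkov radiation is tied to the
static force between parallel beams. We then bound that force in gravity, turn
the bound into one on the radiated power, and apply it to cosmic rays. We work in
the preferred frame, with $\hbar=c=1$ and signature $({-}{+}{+}{+})$.

\section{Cherenkov radiation and parallel beams}

Two parallel beams of like charges repel electrically and attract magnetically.
In a dielectric, where light has speed $s<1$, the two forces balance when the
beam velocity $v$ equals $s$. So the beams begin to attract at just the velocity
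where each charge begins to radiate.

To make this quantitative, take a charge density
$\rho\propto e^{i\k\cdot\x-i\omega t}$ moving along $z$, so that $\omega=vk_z$.
A test charge $q$ with the same velocity has the interaction Lagrangian $q\Psi$,
where $\Psi=vA_z-A^0$. For unit permeability, Maxwell's equations give
$\Psi=W\rho$, with
\begin{equation}
W=\frac{v^2-s^2}{k^2-\omega^2/s^2}=\frac{v^2-s^2}{k_\perp^2-\kappa^2\omega^2}\,,
\qquad \kappa^2\equiv\frac1{s^2}-\frac1{v^2}\,.
\label{eq:em}
\end{equation}
Here $k=|\k|$, and $\k_\perp$ is the part of $\k$ transverse to the motion. The
value of $W$ at $\omega=0$ is the attraction between steady beams. Its pole is
the Cherenkov cone.

Suppose more generally that there are several modes, with speeds $s_n$, and that
\begin{equation}
W=\sum_n\frac{4\pi G_n}{k_\perp^2-\kappa_n^2\omega^2}\,,
\qquad \kappa_n^2\equiv\frac1{s_n^2}-\frac1{v^2}\,.
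\label{eq:poles}
\end{equation}
A point charge feels the force $q\,\partial_z\Psi$ from its own retarded field.
For $s_n<v$, the retarded prescription gives
$(k_\perp^2-\kappa_n^2\omega^2)^{-1}$ the imaginary part
$\pi\,{\rm sgn}(\omega)\,\delta(k_\perp^2-\kappa_n^2\omega^2)$. Therefore
\begin{equation}
-\frac{dE}{dt}=q^2\int\frac{d^3\k}{(2\pi)^3}\,\omega\,{\rm Im}\,W
=\frac{q^2}{v}\sum_{s_n<v}G_n\int_0\omega\,d\omega\,.
\label{eq:power}
\end{equation}
Dropping the factor of $\omega$ in the last integral gives the number of quanta
per unit time. For Eq.~(\ref{eq:em}) this is the Frank--Tamm formula \cite{FT}.
The static attraction, meanwhile, is $W=4\pi G_\parallel/k_\perp^2$, with
\begin{equation}
G_\parallel=\sum_n G_n\,.
\label{eq:sumrule}
\end{equation}
Thus one can learn the total strength of the radiation from a static problem,
without finding any of the modes.

In gravity the charge is the energy, $q=E$. In general relativity parallel light
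beams exert no force on each other \cite{TEP}. We will show that they must
attract when tensor waves are slow, and then that Eq.~(\ref{eq:poles}) holds.

\section{The gravitational force between parallel beams}
\label{sec:static}

We consider theories with the following properties.
\begin{enumerate}
\item[(i)] Matter couples minimally to a metric $g_{\mu\nu}$. The gravitational
action is local and generally covariant, and is built from $g_{\mu\nu}$ and any
finite set of bosonic tensor fields.
\item[(ii)] The vacuum is flat space with all fields constant. It is invariant
under rotations but not under boosts.%
\footnote{This is the symmetry breaking pattern called a type I framid in
ref.~\cite{Zoology}.}
\item[(iii)] At wave numbers below some $\Lambda$, and with heavy fields
integrated out, small fluctuations are governed by the terms with two
derivatives. Their kinetic terms are nondegenerate, so the only constraints are
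the four due to general covariance.
\item[(iv)] The vacuum is stable: every linearized solution which is not pure
gauge has positive energy.
\end{enumerate}
The simplest example is Einstein-aether theory \cite{JM}. One may add to it any
number of scalars, vectors and higher tensors, with arbitrary kinetic mixing and
curvature couplings. We assume neither parity nor time reversal. Fields which do
not mix with the metric are counted as matter. By (iii) and (iv), the normal modes
have frequencies $s_nk$ with constant $s_n>0$, and can be labelled by their
helicities $\lambda_n$. If there are several modes of helicity $\pm2$, then $c_T$
will mean the largest of their speeds. By definition $c_T\le c_g$.

Near the vacuum, the fields can be parametrized by a unit timelike vector
$u^\mu$, which gives the local preferred frame, together with tensors $\Phi$ which
are orthogonal to $u^\mu$ and vanish in the vacuum. Write
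\begin{equation}
g_{00}=-1-2\phi\,,\qquad g_{0i}=N_i-b_i\,,\qquad g_{ij}=\delta_{ij}+h_{ij}\,,
\qquad u^i=-N_i\,.
\end{equation}
To first order, the nonzero components of $\nabla_\mu u_\nu$ are
$\nabla_0u_i=a_i$ and $\nabla_iu_j=K_{ij}-\partial_{[i}b_{j]}$, where
\begin{equation}
a_i=\partial_i\phi-\dot b_i\,,\qquad
K_{ij}=\tfrac12\dot h_{ij}-\partial_{(i}N_{j)}\,.
\end{equation}

After integration by parts, a term with two derivatives is either quadratic in
$\nabla u$ and $\nabla\Phi$, or linear in the Riemann tensor. A Riemann tensor
with an index along $u$ is a commutator of derivatives acting on $u$, so such a
term reduces to the first kind. At quadratic order this leaves only two curvature
terms.

One is the Einstein term, $\sqrt{-g}\,R/16\pi G$. We do not assume that $G$ is
the measured $\GN$. The energy of a transverse traceless $h_{ij}$, momentarily at
rest, comes entirely from this term, so its coefficient is positive by (iv). We
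use units $16\pi G=1$ in intermediate steps. The quadratic part of the Einstein
term is then
\begin{equation}
\hat K_{ij}\hat K_{ij}-(\hat K_{ii})^2+\phi\,{\cal R}[h]
-\tfrac12h_{ij}{\cal G}_{ij}[h]\,,\qquad
\hat K_{ij}=K_{ij}+\partial_{(i}b_{j)}\,.
\end{equation}
Here ${\cal R}[h]=\partial_i\partial_jh_{ij}-\nabla^2h_{ii}$ and
${\cal G}_{ij}[h]$ are the linearized Ricci scalar and Einstein tensor in three
dimensions.

The other is $\Phi$ times the purely spatial Riemann tensor. It can be written
$\sigma_{ij}{\cal G}_{ij}[h]$, with $\sigma_{ij}$ a linear function of $\Phi$. We
remove it by completing the square, that is, by redefining $h_{ij}$ so that
$g_{ij}=\delta_{ij}+h_{ij}+\sigma_{ij}$. This also generates
$\phi\,{\cal R}[\sigma]$. Using $\partial_i\phi=a_i+\dot b_i$ and integrating by
parts turns that into terms of the form $a\,\partial\sigma$ and
$\dot\sigma\,\partial b$. Hence every theory in our class has the quadratic
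Lagrangian
\begin{align}
{\cal L}={}&{\cal Q}(K_{ij},a_i,\dot\Phi,\partial_ib_j,\partial_i\Phi)
+\phi\,{\cal R}[h]-\tfrac12h_{ij}{\cal G}_{ij}[h]\nonumber\\
&-\phi\,T^{00}+(N_i-b_i)T^{0i}+\tfrac12(h_{ij}+\sigma_{ij})T^{ij}\,,
\label{eq:L}
\end{align}
where ${\cal Q}$ is a rotationally invariant quadratic form with constant
coefficients. The model dependence is all in ${\cal Q}$ and $\sigma_{ij}$. General
covariance has fixed the ratio of the two curvature terms, and our result comes
from this.

By (iii) we may Legendre transform ${\cal Q}$ in $K_{ij}$, $a_i$ and $\dot\Phi$.
Call the momenta of $h_{ij}$, $b_i$ and $\Phi$ respectively $\pi_{ij}$, $e_i$ and
$\Pi$. The Hamiltonian is
\begin{equation}
H=\int d^3\x\,\Big[{\cal H}(\pi_{ij},e_i,\Pi,\partial_ib_j,\partial_i\Phi)
+\tfrac12h_{ij}{\cal G}_{ij}[h]+b_iT^{0i}
-\tfrac12(h_{ij}+\sigma_{ij})T^{ij}\Big]\,,
\label{eq:H}
\end{equation}
and $\phi$ and $N_i$ enforce the constraints
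\begin{equation}
{\cal R}[h]+\partial_ie_i=T^{00}\,,\qquad 2\,\partial_j\pi_{ij}=-T^{0i}\,.
\label{eq:constraints}
\end{equation}
We need only one number from the quadratic form ${\cal H}$. When $\pi_{ij}$ is
traceless and all the other arguments vanish, rotational invariance requires
\begin{equation}
{\cal H}=\mu\,\pi_{ij}\pi_{ij}\,.
\label{eq:mu}
\end{equation}
Because ${\cal H}$ contains no derivatives of $\pi_{ij}$, the same constant $\mu$
applies to a momentum of helicity two, which describes a wave, and to one of
helicity one, which describes a gravitomagnetic field.

To bound $\mu$, switch off the sources and take initial data in which the only
nonzero variable is a transverse traceless $h_{ij}$ of wave number $k$. Then
${\cal G}_{ij}=\frac12k^2h_{ij}$, and the energy is
$\frac14k^2\int h_{ij}h_{ij}$. The time derivative of this solution is also a
solution. By Hamilton's equations its only nonzero initial datum is the momentum
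$-\frac12k^2h_{ij}$, so its energy is $\frac14\mu k^4\int h_{ij}h_{ij}$. But the
original solution is a sum of normal modes of helicity $\pm2$, and a time
derivative multiplies the energy of each by $s_n^2k^2$. So $\mu$ is an average of
their squared speeds with positive weights, and
\begin{equation}
0<\mu\le c_T^2\,.
\label{eq:mubound}
\end{equation}

Now take a steady beam with density $\rho\propto\cos kx$ and velocity $v$ along
$z$. In order to make contact with measured constants, add dust at rest with
density $r\rho$, where $r$ is any real number:
\begin{equation}
T^{00}=(1+r)\rho\,,\qquad T^{0z}=v\rho\,,\qquad T^{zz}=v^2\rho\,.
\end{equation}
The static solution is a stationary point of $H$ subject to
Eq.~(\ref{eq:constraints}). By (iv) it is the minimum, and it is unique up to
gauge. On it $H=-L=-\frac14\int T^{\mu\nu}\delta g_{\mu\nu}$, so the minimum
energy per unit volume is
\begin{equation}
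-\frac{2\pi\langle\rho^2\rangle}{k^2}
\Big[\GN r^2+2\GN(1+\gamma_{\rm P}v^2)\,r+G_\parallel\Big]\,.
\label{eq:true}
\end{equation}
The three terms are the dust--dust, dust--beam and beam--beam interactions. They
define Newton's constant $\GN$, the usual post-Newtonian light bending parameter
$\gamma_{\rm P}$, and $G_\parallel$.

Any configuration which obeys the constraints has at least this much energy. We
choose
\begin{equation}
h_{yy}=\frac{(1+r-v^2)\rho}{2k^2}\,,\qquad
h_{zz}=\frac{(1+r+v^2)\rho}{2k^2}\,,\qquad
\pi_{xz}=\pi_{zx}=\frac{v\,\partial_x\rho}{2k^2}\,,
\end{equation}
with every other variable zero. Here ${\cal R}=k^2(h_{yy}+h_{zz})$, so
Eq.~(\ref{eq:constraints}) holds. Also
$h_{ij}{\cal G}_{ij}=-k^2h_{yy}h_{zz}$, and Eq.~(\ref{eq:mu}) applies. The energy
per unit volume is
\begin{equation}
\Big\langle 2\mu\,\pi_{xz}^2-\tfrac12k^2h_{yy}h_{zz}-\tfrac12v^2\rho\,h_{zz}
\Big\rangle
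=-\frac{\langle\rho^2\rangle}{8k^2}\Big[(1+r+v^2)^2-4\mu v^2\Big]\,.
\end{equation}
Restoring $G$ and comparing with Eq.~(\ref{eq:true}), we find for every $r$ that
\begin{equation}
\GN r^2+2\GN(1+\gamma_{\rm P}v^2)\,r+G_\parallel
\;\ge\; G\,\Big[(1+r+v^2)^2-4\mu v^2\Big]\,.
\label{eq:master}
\end{equation}
The choices $r=0$ and $r=-(1+v^2)$ give, respectively,
\begin{equation}
G_\parallel\ge4Gv^2(1-\mu)\,,\qquad\quad
G_\parallel\ge4\bar G-4Gv^2\mu\,,
\end{equation}
where we used $(1+v^2)^2\ge4v^2$ and defined
$\bar G\equiv\frac14\GN(1+v^2)[1+(2\gamma_{\rm P}-1)v^2]$. For $v\to1$ we have
$\bar G\to\gamma_{\rm P}\GN$, and the measured value is
$\gamma_{\rm P}-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}. If $c_T<1$, we may add
the two inequalities with the positive weights $\mu$ and $1-\mu$. The unknown $G$
cancels, and Eq.~(\ref{eq:mubound}) leaves
\begin{equation}
G_\parallel\;\ge\;4\bar G\,(1-c_T^2)\,.
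\label{eq:attract}
\end{equation}
In physical terms, slowing down the tensor waves weakens the gravitomagnetic
repulsion between the beams. Letting the remaining fields relax lowers the energy
further, and so can only add to the attraction.

\section{Gravitational Cherenkov radiation at first order}

It remains to establish Eq.~(\ref{eq:poles}) and to find the signs of the $G_n$.
The source is now $T^{\mu\nu}=\rho V^\mu V^\nu$, with $V^\mu=(1,0,0,v)$ and
$\omega=vk_z$. The potential $\Psi=\frac12V^\mu V^\nu\delta g_{\mu\nu}\equiv W\rho$
is gauge invariant, since $V^\mu\partial_\mu$ vanishes on such a wave.

Locality fixes where $W$ can be singular. For $\omega\ne0$ choose the gauge
$\phi=N_i=0$. The field equations for $(h_{ij},b_i,\Phi)$ then involve a matrix
$D(\omega,\k)$ of homogeneous quadratic polynomials, and the source is $\rho$
times a constant vector. By (iii) the coefficient of $\omega^2$ in $D$ is
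invertible, so $\det D$ is determined, up to a constant, by its roots in $\omega$.
The constraints are conserved, so any free solution with $\omega\neq0$ obeys them
and is a physical mode. It follows that
\begin{equation}
\det D\;\propto\;\omega^8\prod_n(s_n^2k^2-\omega^2)
=\omega^8\prod_ns_n^2\,(k_\perp^2-\kappa_n^2\omega^2)\,,
\end{equation}
where the eight zero roots belong to the four constraints and the four residual
gauge transformations. There is no factor of $k^2$, and so no instantaneous force.
Since $W$ is homogeneous of degree $-2$ and invariant under rotations about $z$,
\begin{equation}
W=\frac{F(y)}{\omega^2}\,,\qquad y\equiv\frac{k_\perp^2}{\omega^2}\,,
\end{equation}
where $F$ is a rational function whose finite poles can lie only at
$y=\kappa_n^2$.

Stability fixes the nature of these poles. At fixed real $\k\ne0$, solving the
constraints leaves a finite set of driven oscillators with positive energies and
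frequencies $s_nk$. The response to a conserved source is therefore regular at
$\omega=0$, which gives
\begin{equation}
F(y)=\frac{4\pi G_\parallel}{y}+O(y^{-2})\qquad\mbox{as }y\to\infty\,.
\label{eq:infinity}
\end{equation}
Near $\omega=s_nk$ the response has a simple pole, proportional to
$|{\cal M}_n|^2/(s_nk-\omega)$ with a positive coefficient, where ${\cal M}_n$ is
the coupling of the source to the mode.

To see how ${\cal M}_n$ depends on $v$, take $\k$ as the polar axis. Then
$V^\mu=(1,V_\perp,0,\omega/k)$, which is a conserved source for any real
$V_\perp$. Invariance under rotations about $\k$ requires
\begin{equation}
{\cal M}_n=A_n+B_nV_\perp^2\,,\qquad A_nV_\perp\,,\qquad A_nV_\perp^2
\qquad\quad\mbox{for }|\lambda_n|=0,\ 1,\ 2\,,
\end{equation}
with $A_n$ and $B_n$ independent of $V_\perp$. Higher helicities do not couple.
The function $k^2W$ is a polynomial in $V_\perp^2$ whose coefficients are rational
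in $\omega/k$. So the poles stay simple, and the expressions for the residues stay
valid, when we substitute $V_\perp^2=v^2-\omega^2/k^2$, even where this is
negative.

A rational function with simple poles which vanishes at infinity is the sum of its
pole terms. This proves Eq.~(\ref{eq:poles}), and Eq.~(\ref{eq:infinity}) then
gives the sum rule (\ref{eq:sumrule}). The residues have the form
\begin{equation}
G_n=(v^2-s_n^2)^{|\lambda_n|}\times(\mbox{a nonnegative number})\,.
\label{eq:signs}
\end{equation}

Now let $v>c_g$. The only modes in the sum which fail to radiate have helicity
$\pm1$ and $s_n\ge v$, and for these $G_n\le0$. Omitting them cannot decrease the
sum. Together with Eq.~(\ref{eq:attract}) and $c_T\le c_g$, this gives our main
result,
\begin{equation}
\sum_{s_n<v}G_n\;\ge\;G_\parallel\;\ge\;4\bar G\,(1-c_g^2)
\;\simeq\;8\,\GN\,(1-c_g)\,.
\label{eq:result}
\end{equation}
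Every term on the left is nonnegative. Only the last step is approximate; it takes
$v$, $c_g$ and $\gamma_{\rm P}$ close to one. For comparison, the two gravitons
contribute $\GN V_\perp^4\simeq4\GN(1-c_T)^2$ well above threshold, and
Eq.~(\ref{eq:power}) then reproduces the soft spectrum of ref.~\cite{MN}. At
$1-c_g=1-c_T=10^{-15}$ they supply less than one part in $10^{15}$ of the sum.

Einstein-aether theory provides a check. Take its standard couplings
$c_1,\dots,c_4$ to be small, and write $c_{13}=c_1+c_3$ and $c_{14}=c_1+c_4$. Then
$1-c_T^2\simeq-c_{13}$, and stability requires $c_1,c_{14}>0$. At $v=1$, the
linearized equations give the scalar and vector residues
\begin{equation}
G_S\simeq2G\,\frac{(c_{14}-c_{13})^2}{c_{14}}\,,\qquad
G_V\simeq2G\,c_{13}^2\Big(\frac1{c_1}-\frac1{c_{14}}\Big)\,.
\end{equation}
For mode speeds near one these agree with the soft limits of the rates in
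ref.~\cite{EMS}.%
\footnote{For a slow mode our emission rate contains a factor $s_n$, from
$d\omega=s_n\,dk$, which does not appear in Eq.~(4.9) there. Including it can only
weaken our bound.}
Their sum is
\begin{equation}
G_S+G_V\simeq4G\,(1-c_T^2)+2G\Big(c_{14}+\frac{c_{13}^2}{c_1}\Big)
\simeq-\tfrac12\,\alpha_1G\,,
\end{equation}
where $\alpha_1\simeq-4(c_4+c_3^2/c_1)$ is the post-Newtonian parameter which
measures the anomalous gravitomagnetic force, as computed in ref.~\cite{FJ}. This
confirms both the sum rule and the inequality. The choice $c_4=0$, $c_1=-c_{13}$
gives $8G(1-c_T^2)$, so the coefficient in Eq.~(\ref{eq:result}) is within a factor
of two of the best possible.

\section{Application to cosmic rays}

We use the same event as refs.~\cite{MN,EMS}, with $E\simeq3\times10^{11}$\,GeV
\cite{Bird}, and take the preferred frame to be that of the microwave background.
We assume that the primary was a nucleon or nucleus with mass number $A\le56$
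throughout its flight. Its mass was then $M\le52.1$\,GeV, its Lorentz factor was
$\gamma\ge5.7\times10^9$, and
\begin{equation}
1-v\le\frac{M^2}{2E^2}\simeq1.5\times10^{-20}\,.
\label{eq:threshold}
\end{equation}
Either $1-c_g$ is below this threshold, or Eq.~(\ref{eq:result}) applied along the
whole path. Suppose the latter.

We count only quanta with $k<\Lambda=10^7$\,GeV, which is a thousand times below
the graviton energies needed in ref.~\cite{MN}. These quanta are soft compared with
the valence quarks, which carry about $10^9$\,GeV or more, so recoil and spin
corrections are at the percent level. They are also longer than the Lorentz
contracted nucleus, since $\Lambda R/\gamma\lesssim0.04$ for a radius $R=5$\,fm.

They may, however, resolve the nucleus transversely. If $\gamma\kappa_n\ll25$, then
$k_\perp R=\kappa_n\omega R\ll1$ and the nucleus acts as a point. If
$\gamma\kappa_n\gg1$, its constituents move only a small fraction of $1/k_\perp$
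while a quantum forms, and can be treated as frozen. The two regimes overlap. In
both, $q^2$ in Eq.~(\ref{eq:power}) becomes the structure factor
\begin{equation}
S(\k_\perp)=\Big\langle\,\Big|\sum_jE_j\,e^{i\k_\perp\cdot\x_j}\Big|^2\Big\rangle\,,
\end{equation}
placed under the integral, where $E_j$ and $\x_j$ are the energies and transverse
positions of the constituents.

Interference cannot remove much of the power, because all the $E_j$ are positive.
Indeed $\omega\,d\omega\propto d^2\k_\perp$, so the power involves the average of $S$
over a disk. Let $\chi(\k_\perp)$ be the convolution with itself of a uniform disk of
half the radius, normalized to $\chi(0)=1$. Then $0\le\chi\le1$, $\chi$ vanishes
outside the original disk, its average over that disk is $1/4$, and its Fourier
transform is nonnegative. Replacing $S$ by $\chi S$ and dropping the cross terms,
whose integrals are now nonnegative, we get
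\begin{equation}
\overline S\;\ge\;\frac14\sum_j\langle E_j^2\rangle=\frac{XE^2}{4A}\,,\qquad
X\equiv\sum_i\int_0^1dx\,x^2f_i(x)\,,
\label{eq:S}
\end{equation}
where the $f_i$ are the parton distributions per nucleon.

The moment $X$ decreases with the resolution scale, so it is safe to evaluate it at
$\Lambda$. Valence quarks alone give $0.11$ at 2\,GeV \cite{PDF}. At leading order
this scales as $\alpha_s^{50/(9\beta_0)}$, with $\beta_0=11-\frac23n_f\ge7$. Since
$\alpha_s$ falls from $0.30$ to $0.046$, at least $0.024$ remains at $10^7$\,GeV.
We omit gluons and sea quarks, allow for a nuclear correction of ten percent, and
take $X=0.02$.

Divide the sum in Eq.~(\ref{eq:result}) into a part $G_{\rm fast}$, from modes with
$s_n\ge1/2$, and a remainder $G_{\rm slow}$. Each mode radiates up to
$\omega=s_n\Lambda$, so Eqs.~(\ref{eq:power}) and (\ref{eq:S}) give
\begin{equation}
\frac{d}{dt}\,\frac1E\;\ge\;\frac{X\Lambda^2}{8A}\sum_{s_n<v}G_ns_n^2
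\;\ge\;\frac{X\Lambda^2}{32\cdot56}\,G_{\rm fast}\,.
\end{equation}
Fluctuations are unimportant because each quantum carries less than $10^{-4}E$, and
fragmentation only speeds up the loss. Integrating over the travel time $t$, we find
for any initial energy that
\begin{equation}
\frac{G_{\rm fast}}{\GN}\le\frac{1792\,m_{\rm pl}^2}{XE\Lambda^2t}
\simeq2.9\times10^{-19}\;\frac{10\,{\rm kpc}}{t}\,,
\label{eq:fast}
\end{equation}
where $m_{\rm pl}^2=1/\GN=1.49\times10^{38}$\,GeV$^2$ and
$10\,{\rm kpc}=1.56\times10^{36}$\,GeV$^{-1}$.

Slow modes carry away less energy. But they have $k_\perp$ of order $\Lambda$, so
each emission is deeply inelastic and destroys a nucleon, as was noted in
ref.~\cite{EMS}. If $s_{\rm min}$ is the lowest mode speed, each nucleon is destroyed
at a rate
\begin{equation}
\Gamma\ge X\,(E/56)^2\,\Lambda\,s_{\rm min}\,G_{\rm slow}\,.
\end{equation}
If the right hand side exceeds $10/t$, the chance that even one nucleon survives is
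below $56\,e^{-10}<0.3\%$. Nor can the debris account for the event, since a single
nucleon of energy $E$ would then have $\Gamma t>3\times10^4$. Hence
\begin{equation}
\frac{G_{\rm slow}}{\GN}\le\frac{1.7\times10^{-22}}{s_{\rm min}}\;
\frac{10\,{\rm kpc}}{t}\,.
\label{eq:slow}
\end{equation}

Combining Eqs.~(\ref{eq:result}), (\ref{eq:threshold}), (\ref{eq:fast}) and
(\ref{eq:slow}), we obtain
\begin{equation}
1-c_g\le\max\left\{1.5\times10^{-20},\;\;
\Big(3.6\times10^{-20}+\frac{2.1\times10^{-23}}{s_{\rm min}}\Big)
\frac{10\,{\rm kpc}}{t}\right\}.
\end{equation}
We take $s_{\rm min}\ge10^{-2}$. This also makes the solar system slow compared with
every mode, so that the measured $\GN$ and $\gamma_{\rm P}$ are the static ones. The
result is
\begin{align}
1-c_g&<4\times10^{-20}\qquad\mbox{(galactic source, }t\ge10\,{\rm kpc})\,,\\
1-c_g&<2\times10^{-20}\qquad\mbox{(extragalactic source)}\,.
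\end{align}
The first is four orders of magnitude below the graviton limit of ref.~\cite{EMS},
and no longer assumes a proton. The second is five orders below that of
ref.~\cite{KT}, and ten times below the neutrino based limit of ref.~\cite{MN}. It is
just the threshold (\ref{eq:threshold}), rounded up. If the primary was iron, no
Cherenkov argument can do better with this event.

The extragalactic bound is insensitive to the hadronic input, since at $t=1$\,Mpc the
rates could be forty times smaller without changing it. It scales as $M^2/E^2$.
Someone who prefers not to rely on one event can use the many recorded above
$10^{11}$\,GeV \cite{Catalog}, and gets $1.4\times10^{-19}$. If all gravitational
modes share the speed $c_g$, no hadronic input is needed. The nucleus is then
pointlike for the relevant quanta, and Eq.~(\ref{eq:power}) gives directly
$1-c_g\le m_{\rm pl}^2/(4E\Lambda^2t)$. This reaches the threshold with
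$t=10$\,kpc and $\Lambda=10^5$\,GeV.

There are two subluminal cases in which we do not improve on the earlier limits. The
first is a theory with slow tensor waves and a scalar mode at least as fast as the
cosmic ray. It satisfies our bound on $c_g$, and the scalar can saturate the sum rule
without being radiated. What we have shown about $c_T$ is that, within our class, it
can fall below the bounds above only if such a faster scalar exists.

The second is a background which contains a clock, such as a rolling scalar or a hot
dark sector, and so lies outside assumption (ii). The ratio of the two curvature terms
in Eq.~(\ref{eq:L}) need not then be fixed. If $\phi\,{\cal R}$ is multiplied by
$1/c_T^2$, the right side of Eq.~(\ref{eq:master}) at $r=0$ and $\mu=c_T^2$ becomes
$G(v^2-c_T^2)^2$, which is exactly the graviton result of ref.~\cite{MN}. Such
theories must be examined individually \cite{KY,Dong}, and those built for dark energy
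usually have cutoffs far too low for cosmic ray limits to apply \cite{Rainbows}.

\end{document}
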